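\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{\bf Minimally rigid tensegrities in generic and in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tensegrity framework is a simple graph realized in $\R^d$ whose edges, or members, act as bars, cables or struts. We ask how many members a minimally infinitesimally rigid tensegrity framework on $n$ vertices can have.

For generic frameworks the maximum is $(d+1)n-\binom{d+2}{2}$ for every $d$. This confirms a conjecture of Clay, Jord\'an and T\'oth, who settled the cases $d\leq 3$. Without genericity, and for $n\geq 2d$, we prove the tight bound $2dn-\binom{2d+1}{2}$. It holds for all frameworks if $d\leq 3$, and in every dimension if no cable occupies the same segment as a strut. In the remaining cases it holds up to an additive term depending only on $d$. In the plane the maximum is therefore $4n-10$, and not $4n-12$ as conjectured by Whiteley. We show that his value is correct for $n\geq 11$ if there are no bars and no cable overlaps a strut, and we extend this to all $d\geq 2$.
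\end{abstract}

\section{Introduction}

A {\it tensegrity graph} is a simple graph $T=(V,B\cup C\cup S)$ whose edges, called {\it members}, are divided into {\it bars}, {\it cables} and {\it struts}. We write $E=B\cup C\cup S$. Together with a map $p:V\to\R^d$ that sends adjacent vertices to different points, it forms a {\it tensegrity framework} $(T,p)$. Non-adjacent vertices may share a point. Bars keep their length, cables may shorten, and struts may lengthen. If $B=\emptyset$, we speak of a {\it cable-strut framework}. The framework is {\it minimally infinitesimally rigid} if it is infinitesimally rigid and loses this property whenever a member is deleted. (See Section \ref{sec:2} for the definitions.) All tensegrity frameworks below have at least $d+2$ vertices.

Clay, Jord\'an and T\'oth \cite{CJT} proved that a minimally infinitesimally rigid tensegrity framework has at most
\begin{equation}\label{old}
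2d|V|-2\binom{d+1}{2}
\end{equation}
members, which is tight if parallel members are permitted. For generic cable-strut frameworks and $d\leq 3$ they obtained the tight bound
\begin{equation}\label{gen}
(d+1)|V|-\binom{d+2}{2},
\end{equation}
and they conjectured it for all $d$. Their bound for $d\geq 4$ has leading term $\frac12(3d-1)|V|$.

Our first result is that (\ref{gen}) is the best possible bound for generic frameworks in every dimension, with or without bars (Theorem \ref{thm:generic}). In fact the underlying graph is independent in the $(d+1)$-dimensional rigidity matroid. The same conclusion is known for minimally redundantly rigid graphs and minimally $\cR_d$-connected graphs, see Garamv\"olgyi, Jackson and Jord\'an \cite{GJJ}, and Jord\'an \cite{J} for a local version. These results do not apply directly, because the graph of a minimally rigid tensegrity need not be minimal in either sense. Nevertheless, the proof is short: a look at the facets of the cone of stresses reduces the problem to a lemma of Kir\'aly \cite{K}, which is also used in \cite{GJJ}.

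Most of the paper concerns frameworks that need not be generic. The best possible bound for these is asked for in \cite[Section 9]{CJT}. We construct cable-strut frameworks with
\begin{equation}\label{new}
2d|V|-\binom{2d+1}{2}
\end{equation}
members for all $|V|\geq 2d$ (Theorem \ref{thm:example}). We prove the matching upper bound for all frameworks if $d\leq 3$, and in every dimension under a condition which holds, for instance, if no cable occupies the same segment as a strut (Theorem \ref{thm:main}). If $d\geq 4$ and the condition fails, our upper bound exceeds (\ref{new}) by $\binom{d-1}{2}-2$. We have not been able to remove this term. The main step is to lift the framework to $\R^{2d}$ in such a way that no dependence survives. The bounds of Theorems \ref{thm:generic} and \ref{thm:main} hold for subsets of the vertex set as well, which answers the second question of \cite[Section 9]{CJT}.

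For $d=2$ the value of (\ref{new}) is $4|V|-10$. This disproves the conjecture of Whiteley\footnote{We refer to the conjecture as it is stated in \cite{CJT}. We have not seen the unpublished draft \cite{W}.} that the tight bound for cable-strut frameworks in the plane is $4|V|-12$. In our examples cables run along struts, and this turns out to be necessary. If no cable overlaps a strut and $|V|\geq 2d(d+1)-1$, then the tight bound for cable-strut frameworks is
\begin{equation}\label{over}
2d(|V|-d-1)
\end{equation}
for all $d\geq 2$ (Theorem \ref{thm:overlap}). For $d=2$ this is Whiteley's value.

Section \ref{sec:2} recalls the notions and results that we use. In Section \ref{sec:3} we show that minimality forces the members to be paired in a certain sense. The generic case is settled in Section \ref{sec:4}. Section \ref{sec:5} describes the lifting, and Sections \ref{sec:6} and \ref{sec:7} apply it to prove (\ref{new}) and (\ref{over}). Open problems are listed in Section \ref{sec:8}.

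\section{Frameworks, stresses and rigidity matroids}
\label{sec:2}

Put $N_d(n)=dn-\binom{d+1}{2}$. Then (\ref{gen}) and (\ref{new}) equal $N_{d+1}(|V|)$ and $N_{2d}(|V|)$, and
\begin{equation}\label{square}
2N_d(n)-N_{2d}(n)=d^2.
\end{equation}

Let $p:V\to\R^d$. The {\it row} of a pair $uv$ of distinct vertices is the vector $R_{uv}\in(\R^d)^V$ with entry $p(u)-p(v)$ at $u$, entry $p(v)-p(u)$ at $v$, and zeros elsewhere. For a set $A$ of pairs, $\spn A$ denotes the span of their rows, and $L(p)$ is the span of all rows. We call $p$ {\it spanning} if $p(V)$ affinely spans $\R^d$. In this case $\dim L(p)=N_d(|V|)$. A point is a {\it multiple point} of $p$ if it is the image of at least two vertices.

A {\it framework} $(G,p)$ consists of a simple graph $G=(V,E)$ and a map $p:V\to\R^d$ with $p(u)\neq p(v)$ for $uv\in E$. A {\it dependence} is a function $\omega:E\to\R$ with $\sum_{e\in E}\omega(e)R_e=0$. A dependence of a tensegrity framework is a {\it stress} if it is non-positive on the cables and non-negative on the struts. A stress is {\it proper} if it is non-zero on every cable and strut.

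A vector $\mu\in(\R^d)^V$ is an {\it infinitesimal motion} of $(T,p)$ if $R_e\cdot\mu$ is zero for $e\in B$, non-positive for $e\in C$, and non-negative for $e\in S$. The framework is {\it infinitesimally rigid} if every such $\mu$ has the form $\mu(v)=Ap(v)+b$ with $A$ skew-symmetric. We use the characterization of Roth and Whiteley in the following form.

\begin{theorem}\cite[Theorem 5.2]{RW}\label{thm:RW}
A tensegrity framework $(T,p)$ in $\R^d$ with $|V|\geq d+2$ is infinitesimally rigid if and only if $\dim\spn E=N_d(|V|)$ and $(T,p)$ has a proper stress.
\end{theorem}

The rank condition implies that $p$ is spanning and $\spn E=L(p)$.

\subsection{The rigidity matroid and stress matrices}

A set of edges of $G$ is independent in the {\it rigidity matroid} $\cR_d(G)$ if its rows are linearly independent for some map $V\to\R^d$. The graph is {\it $\cR_d$-independent} if its whole edge set is independent. Let $i(X)$ be the number of edges induced by $X\subseteq V$. An $\cR_d$-independent graph satisfies Maxwell's count
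\begin{equation}\label{maxwell}
i(X)\leq N_d(|X|)\quad\text{whenever } |X|\geq d.
\end{equation}
As in \cite{CJT}, we call $(G,p)$ {\it generic} if its rows represent $\cR_d(G)$. This is weaker than algebraic independence of the coordinates.

A {\it cocircuit} of a matroid is a minimal set whose deletion lowers the rank, and a {\it bridge} is an element that lies in no circuit. The next lemma is due to Kir\'aly. Its proof, by coning, is reproduced in \cite[Section 2]{GJJ}.

\begin{lemma}\cite[Lemma 16]{K}\label{lem:kiraly}
If $\{e,f\}$ is a two-element cocircuit of $\cR_d(G)$, then $e$ and $f$ are bridges of $\cR_{d+1}(G)$.
\end{lemma}

A {\it $G$-matrix} is a real symmetric $V\times V$ matrix $\Omega$ with $\Omega_{uv}=0$ for all distinct non-adjacent $u,v$. Given $p$, let $P\subseteq\R^V$ be the subspace spanned by the all-one vector and the coordinate functions $p_1,\dots,p_d$ of $p$. A $G$-matrix satisfies $\Omega P=0$ if and only if its row sums vanish and $uv\mapsto\Omega_{uv}$ is a dependence of $(G,p)$. Thus these matrices correspond bijectively to the dependences. Applying this to arbitrary maps $V\to\R^D$ gives:

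\begin{lemma}\label{lem:matrix}
Suppose that $G$ is not $\cR_D$-independent. Let $Z\subseteq\R^V$ be a subspace of dimension at most $D+1$ that contains the all-one vector. Then $\Omega Z=0$ for some non-zero $G$-matrix $\Omega$.
\end{lemma}

Functions on $V$ are multiplied pointwise, and in matrix products they stand for diagonal matrices.

\section{Paired frameworks}
\label{sec:3}

A {\it pairing} of a framework $(G,p)$ is a list of triples $(e_i,f_i,\lambda_i)$, $1\leq i\leq k$, where $k\geq 0$, the $2k$ edges $e_i,f_i$ are distinct, the $\lambda_i$ are non-zero reals, and
\medskip

(P1) every dependence $\omega$ satisfies $\omega(f_i)=\lambda_i\omega(e_i)$ for $1\leq i\leq k$,

(P2) $\omega\mapsto(\omega(e_1),\dots,\omega(e_k))$ is a bijection from the space of dependences to $\R^k$.
\medskip

\noindent
The set $F$ of the remaining edges is the {\it core} of the pairing. A framework that has a pairing is {\it paired}. By (P2) we have $\dim\spn E=|E|-k$, and hence
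\begin{equation}\label{count}
|E|=2\dim\spn E-|F|.
\end{equation}

\begin{lemma}\label{lem:rows}
Conditions (P1) and (P2) together are equivalent to the following two conditions:\\
(a) the rows of $F\cup\{e_1,\dots,e_k\}$ are linearly independent,\\
(b) $R_{e_i}+\lambda_iR_{f_i}\in\spn F$ for $1\leq i\leq k$.\\
Furthermore, (P1) remains valid if we add to $G$ edges whose rows lie in $\spn F$.
\end{lemma}

\begin{proof}
Assume (P1) and (P2). A dependence that vanishes on all the $f_i$ is zero, which gives (a). The dependence with value $1$ on $e_i$ and $0$ on the other $e_j$ gives (b).

Now assume (a) and (b), and let $\omega$ be a dependence, possibly after the addition of edges with rows in $\spn F$. By (b) we have $\sum_i(\omega(e_i)-\omega(f_i)/\lambda_i)R_{e_i}\in\spn F$, so (a) implies (P1). The map in (P2) is then injective by (a) and surjective by (b).
\end{proof}

\begin{lemma}\label{lem:sub}
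Every subframework of a paired framework has a pairing that consists of some of the original triples.
\end{lemma}

\begin{proof}
The dependences of the subframework, extended by zeros, form a subspace $D'$ of the space of all dependences. By (P2) some of the functionals $\omega\mapsto\omega(e_i)$ form a basis of the dual of $D'$. For each of these indices $\omega(e_i)$ and $\omega(f_i)$ are not identically zero on $D'$, so both edges belong to the subframework.
\end{proof}

The next lemma is the link to tensegrities. For cable-strut frameworks it is a form of Shephard's description of positive bases by their Gale diagrams \cite{Sh}. We give a direct proof.

\begin{lemma}\label{lem:paired}
A minimally infinitesimally rigid tensegrity framework has a pairing in which every $e_i$ and $f_i$ is a cable or a strut, and $\lambda_i>0$ if and only if $e_i$ and $f_i$ are of the same type.
\end{lemma}

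\begin{proof}
Let $D$ be the space of dependences. We may assume that $D\neq 0$. Define functionals on $D$ by $\varphi_e(\omega)=\omega(e)$ for $e\in S$ and $\varphi_e(\omega)=-\omega(e)$ for $e\in C$. The stresses form the cone $K$ on which all the $\varphi_e$ are non-negative. A proper stress makes them all positive, so $K$ is full-dimensional in $D$. No non-zero dependence is supported on the bars, since a bar in its support could be deleted without changing the infinitesimal motions. Thus $K$ contains no line. It follows that there are functionals $\varphi_{e_1},\dots,\varphi_{e_k}$ that define facets of $K$ and form a basis of the dual of $D$.

Fix $i$, and let $\omega$ be a relative interior point of the facet defined by $\varphi_{e_i}$. Since $e_i$ is in the support of a dependence, $\spn{E-e_i}=\spn E$. By minimality and Theorem \ref{thm:RW}, $\omega$ is not a proper stress of $(T-e_i,p)$. Hence $\varphi_{f_i}(\omega)=0$ for some $f_i\in(C\cup S)-e_i$. Then $\varphi_{f_i}$ vanishes on the whole facet, so it is a positive multiple of $\varphi_{e_i}$. The $2k$ members are distinct because the $\varphi_{e_i}$ are linearly independent.
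\end{proof}

The following partial converse will certify our examples.

\begin{lemma}\label{lem:cert}
Let $(T,p)$ be a cable-strut framework in $\R^d$ with $\dim\spn E=N_d(|V|)=|E|-k$. Suppose that it has stresses $\omega_1,\dots,\omega_k$ whose supports cover $E$, and that each support contains two members lying in none of the other supports. Then $(T,p)$ is minimally infinitesimally rigid.
\end{lemma}

\begin{proof}
The sum of the $\omega_i$ is a proper stress. The $\omega_i$ are linearly independent, so they form a basis of the space of dependences. Suppose that $\sum c_i\omega_i$ vanishes on a member $e$ and is a proper stress of $(T-e,p)$. Each support has a private member other than $e$, so every $c_i$ is positive. But then the sum is non-zero on $e$, a contradiction. Now apply Theorem \ref{thm:RW}.
\end{proof}

Let $x\in\R^V$ be an affine dependence of $p$, that is, $\sum x_v=0$ and $\sum x_vp(v)=0$. If the support of $x$ is a clique, then $\omega_x(uv)=x_ux_v$ is a dependence of the framework. We shall apply Lemma \ref{lem:cert} to stresses of this form.

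\section{The upper bound for generic frameworks}
\label{sec:4}

\begin{theorem}\label{thm:generic}
Let $(T,p)$ be a generic minimally infinitesimally rigid tensegrity framework in $\R^d$, where $d\geq 1$. Then its underlying graph is $\cR_{d+1}$-independent. In particular,
$$i(X)\leq (d+1)|X|-\binom{d+2}{2}$$
for all $X\subseteq V$ with $|X|\geq d+1$.
\end{theorem}

\begin{proof}
Let $G$ be the underlying graph, and take a pairing with core $F$. By (P2) neither $e_i$ nor $f_i$ is a bridge of the row matroid, and by (P1) $f_i$ becomes a bridge when $e_i$ is deleted. Since the framework is generic, $\{e_i,f_i\}$ is a cocircuit of $\cR_d(G)$. By Lemma \ref{lem:kiraly} every circuit of $\cR_{d+1}(G)$ is contained in $F$. But $F$ is independent in $\cR_d(G)$, and hence in $\cR_{d+1}(G)$. So there are no circuits, and the bound follows from (\ref{maxwell}).
\end{proof}

The bound is attained for all $d\geq 1$ and $n=|V|\geq d+2$. Take a simplex of struts, place $n-d-1$ further vertices in its interior, and join each of them to the $d+1$ corners by cables. The points can be chosen generically. There are $N_{d+1}(n)$ members, and their rows have rank $N_d(n)=N_{d+1}(n)-(n-d-1)$. Each interior vertex has an affine dependence $x$ that is negative at this vertex and positive at the corners. The stresses $\omega_x$ satisfy the conditions of Lemma \ref{lem:cert}.

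\section{Lifting paired frameworks}
\label{sec:5}

If $p$ is not generic, the pairs need not be cocircuits of $\cR_d(G)$, and Lemma \ref{lem:kiraly} is not available. We replace it by the following observation. Let $t:V\to\R$. If a $G$-matrix $\Omega$ annihilates both $P$ and $tP$, then $(t-c)\Omega(t-c)$ annihilates $P$ for every constant $c$. A suitable $c$ makes this matrix vanish on one edge of a pair, and (P1) then forces it to vanish on the other. (Scaling a stress matrix by a diagonal matrix is also the usual way to prove the projective invariance of infinitesimal rigidity.)

We need a quantitative version. Let $\|M\|$ be the operator norm of a matrix $M$, and let $\|M\|_P$ be the norm of its restriction to $P$.

\begin{lemma}\label{lem:mult}
Let $uv$ and $u'v'$ be edges of a framework $(G,p)$, let $\lambda\neq 0$, and suppose that $\omega(u'v')=\lambda\omega(uv)$ for every dependence $\omega$. Then there is a constant $c$ such that
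$$|(t_{u'}-t_u)(t_{v'}-t_u)\,\Omega_{uv}|\leq c\,\|t\|\,\|\Omega t\|_P$$
for every $t:V\to\R$ and every $G$-matrix $\Omega$ with $\Omega P=0$.
\end{lemma}

\begin{proof}
The linear functional $\psi(M)=M_{u'v'}/\lambda-M_{uv}$ on the space of $G$-matrices vanishes whenever $MP=0$. Hence $|\psi(M)|\leq c'\|M\|_P$ for some constant $c'$. Put $\tau=t-t_u$ and $M=\tau\Omega\tau$. Then $M_{uv}=0$ and $\psi(M)=\tau_{u'}\tau_{v'}\Omega_{uv}$. For $x\in P$ we have $Mx=\tau\Omega tx$, so $\|M\|_P\leq 2\|t\|\,\|\Omega t\|_P$.
\end{proof}

The space $P+tP$ has dimension at most $2d+2$. One dimension is saved if $t$ is a quotient of two elements of $P$, but such a function cannot distinguish vertices placed at the same point. In part (b) below we perturb a quotient so that it does, and show that the resulting error is negligible.

\begin{theorem}\label{thm:lift}
Let $(G,p)$ be a paired framework in $\R^d$. Then\\
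(a) $G$ is $\cR_{2d+1}$-independent,\\
(b) if some hyperplane contains all multiple points of $p$, then $G$ is $\cR_{2d}$-independent.
\end{theorem}

\begin{proof}
Since $G$ is simple, each pair can be written as $e_i=uv$, $f_i=u'v'$ with $u\notin\{u',v'\}$.

(a) Let $t$ be injective, and let $\Omega$ be a $G$-matrix that annihilates $P+tP$. By Lemma \ref{lem:mult} it vanishes on every $e_i$, so it is zero by (P2). The claim follows from Lemma \ref{lem:matrix}.

(b) Choose the coordinates so that the hyperplane is $x_d=0$. Put $\eta=p_d$ and $X=\{v\in V:\eta_v=0\}$. Note that $p$ is injective on $V-X$. We can therefore fix a nowhere zero $\ell\in P$ such that $\ell_u\neq\ell_v$ whenever $p(u)\neq p(v)$, and $\ell/\eta$ is injective on $V-X$, since each requirement excludes finitely many proper subspaces of $P$. Fix also a function $h$ that is injective on $X$ and zero on $V-X$. For small $\varepsilon>0$ let
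$$t=\frac{\varepsilon\ell}{\eta+\varepsilon}+\varepsilon^2h .$$
As $h\eta=0$, we have
\begin{equation}\label{relation}
t\eta=\varepsilon\ell-\varepsilon t+\varepsilon^3h .
\end{equation}

Suppose that $G$ is not $\cR_{2d}$-independent. By Lemma \ref{lem:matrix}, for each small $\varepsilon$ there is a $G$-matrix $\Omega$ with $\|\Omega\|=1$ that annihilates $P$ and the $d$ functions $t,tp_1,\dots,tp_{d-1}$. By (\ref{relation}) we have $\Omega tp_d=\varepsilon^3\Omega h$. Hence $\|\Omega t\|_P=O(\varepsilon^3)$ as $\varepsilon\to 0$. Since $t$ is bounded, Lemma \ref{lem:mult} gives
\begin{equation}\label{small}
(t_{u'}-t_u)(t_{v'}-t_u)\,\Omega_{uv}=O(\varepsilon^3)
\end{equation}
for each pair $e_i=uv$, $f_i=u'v'$.

We have $t_w=\ell_w+\varepsilon^2h_w$ for $w\in X$, and $t_w=\varepsilon\ell_w/\eta_w+O(\varepsilon^2)$ for $w\notin X$. So there is a constant $c>0$ such that, for all small $\varepsilon$ and all $w\neq u$,
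$$|t_w-t_u|\geq\begin{cases}
c\varepsilon & \text{if } u\notin X,\\
c & \text{if } u\in X \text{ and } p(w)\neq p(u),\\
c\varepsilon^2 & \text{if } u\in X \text{ and } p(w)=p(u).
\end{cases}$$
The last case applies to at most one of $u'$ and $v'$, because $p(u')\neq p(v')$. Thus the coefficient of $\Omega_{uv}$ in (\ref{small}) has absolute value at least $c^2\varepsilon^2$. It follows that the entry of $\Omega$ at each $e_i$ is $O(\varepsilon)$. By (P2) we get $\|\Omega\|=O(\varepsilon)$, a contradiction.
\end{proof}

\section{Upper bounds for arbitrary frameworks}
\label{sec:6}

To handle further multiple points we identify vertices. This may destroy a pairing, so we first pass to a weaker structure.

\subsection{Identifying vertices}

Let $p:V\to\R^d$ be spanning and let $F$ be a set of pairs of vertices. An {\it $F$-relation} is a triple $(e,f,\lambda)$, where $e\neq f$ are pairs of vertices and $\lambda\neq 0$, such that
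$$R_e+\lambda R_f\in\spn F\quad\text{and}\quad R_e\notin\spn F .$$
We call $(p,F,\cA)$ a {\it scheme} if $\cA$ is a set of $F$-relations and $L(p)$ is spanned by $\spn F$ together with the rows $R_e$, $(e,f,\lambda)\in\cA$. The {\it rank} of the scheme is $\dim\spn F$. A point $x$ is {\it singular} for the scheme if $\cA$ contains a relation $(au,a'u',-1)$ with $a\neq a'$, $p(a)=p(a')=x$ and $p(u)=p(u')$. Here $u=u'$ is allowed.

\begin{lemma}\label{lem:scheme}
Let $(p,F,\cA)$ be a scheme of rank $s$. Then there is a paired framework $(G,p)$ with $2N_d(|V|)-s$ edges whose core $F_0$ satisfies $F_0\subseteq F$ and $\spn{F_0}=\spn F$.
\end{lemma}

\begin{proof}
Choose $F_0\subseteq F$ whose rows form a basis of $\spn F$. Choose relations $(e_i,f_i,\lambda_i)\in\cA$ such that the $R_{e_i}$ form a basis of $L(p)/\spn F$. In this quotient $R_{f_i}$ is a non-zero multiple of $R_{e_i}$. Hence the pairs $e_i,f_i$ are all distinct, have non-zero rows, and lie outside $F_0$. Let $G$ consist of these pairs and $F_0$, and apply Lemma \ref{lem:rows} and (\ref{count}).
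\end{proof}

Suppose that $a\neq a'$ and $p(a)=p(a')$. Let $\bar p$ be the restriction of $p$ to $\bar V=V-a'$. For a pair $e\neq aa'$ let $\bar e$ be obtained by replacing $a'$ with $a$, and put $\bar F=\{\bar e:e\in F-aa'\}$. Let $\Phi:(\R^d)^V\to(\R^d)^{\bar V}$ be the linear map that removes the entry at $a'$ and adds it to the entry at $a$. Then $\Phi R_e=R_{\bar e}$, and so $\Phi L(p)=L(\bar p)$ and $\Phi\spn F=\spn{\bar F}$.

\begin{lemma}\label{lem:merge}
Let $(p,F,\cA)$ be a scheme and let $a,a'$ be as above. Suppose that $p(a)$ is not singular, or that $\Phi$ is injective on $\spn F$. Then there is a scheme $(\bar p,\bar F,\bar\cA)$, all of whose singular points are singular for $(p,F,\cA)$.
\end{lemma}

\begin{proof}
Let $\bar\cA$ consist of the triples $(\bar e,\bar f,\lambda)$ with $(e,f,\lambda)\in\cA$ and $R_{\bar e}\notin\spn{\bar F}$. The only point that needs checking is that $\bar e\neq\bar f$ for these triples. Suppose that $\bar e=\bar f$. Then $\{e,f\}=\{au,a'u\}$ for some vertex $u$. Moreover $(1+\lambda)R_{\bar e}\in\spn{\bar F}$, so $\lambda=-1$. Thus $p(a)$ is singular, and $R_e-R_f$ is a non-zero vector of $\spn F$ in the kernel of $\Phi$. This contradicts the hypothesis.
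\end{proof}

\begin{lemma}\label{lem:rank}
Let $(p,F,\cA)$ be a scheme of rank $s$ in $\R^d$ with $|V|\geq 2d$. Then $s\geq\min\{d^2,\binom{d+2}{2}\}$. If some hyperplane contains all singular points, then $s\geq d^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:merge} neither increases the rank nor creates singular points. So we may assume that $|V|=2d$, or that Lemma \ref{lem:merge} applies to no pair $a,a'$. Let $G$ be the graph given by Lemma \ref{lem:scheme}. If $|V|=2d$, then $G$ has at most $\binom{2d}{2}=N_{2d}(|V|)$ edges. If the multiple points lie in a hyperplane, then $G$ has at most $N_{2d}(|V|)$ edges by Theorem \ref{thm:lift}(b). In both cases (\ref{square}) gives $s\geq d^2$.

In the remaining case the multiple points affinely span $\R^d$ and Lemma \ref{lem:merge} does not apply. Then every multiple point is singular, so the hypothesis of the second assertion fails. It remains to show that $s\geq\binom{d+2}{2}$.

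Write $\hat p(v)=(p(v),1)\in\R^{d+1}$. Choose $t:V\to\R$ with $t_u=t_v$ if and only if $p(u)=p(v)$, and define the linear map
$$\Psi:(\R^d)^V\to{\textstyle\bigwedge^2}\R^{d+1},\qquad \Psi(w)=\sum_{v\in V}t_v\,\hat p(v)\wedge(w(v),0).$$
Then $\Psi(R_{uv})=(t_v-t_u)\,\hat p(u)\wedge\hat p(v)$. As $p$ is spanning, $\Psi$ maps $L(p)$ onto $\bigwedge^2\R^{d+1}$.

Let $(uv,f,\lambda)\in\cA$, where the notation is chosen so that $u$ is not an end of $f$. The entry of $R_{uv}+\lambda R_f\in\spn F$ at $u$ is $p(u)-p(v)$. Hence $\hat p(u)-\hat p(v)$ is a linear combination of the vectors $\hat p(u)-\hat p(y)$ with $uy\in F$. Taking the exterior product with $\hat p(u)$ shows that $\Psi(R_{uv})\in\Psi\spn F$. Therefore $\Psi\spn F=\Psi L(p)$, and this space has dimension $\binom{d+1}{2}$.

For each multiple point choose two vertices $a,a'$ placed there. Since Lemma \ref{lem:merge} does not apply, $\spn F$ contains a non-zero vector that has opposite entries at $a$ and $a'$ and vanishes elsewhere. These vectors have disjoint supports and lie in the kernel of $\Psi$, and there are at least $d+1$ of them. Thus $s\geq\binom{d+1}{2}+d+1=\binom{d+2}{2}$.
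\end{proof}

\subsection{The bound and its tightness}

A point $x$ is a {\it singular point} of a tensegrity framework if there are a cable $au$ and a strut $a'u'$ with $a\neq a'$, $p(a)=p(a')=x$ and $p(u)=p(u')$. There are no singular points unless a cable and a strut occupy the same segment. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $(T,p)$ be a minimally infinitesimally rigid tensegrity framework in $\R^d$, and let $X\subseteq V$ with $|X|\geq 2d$.\\
(a) If $d\leq 3$, or if some hyperplane contains all singular points of $(T,p)$, then
$$i(X)\leq 2d|X|-\binom{2d+1}{2}.$$
(b) If $d\geq 4$, then in every case
$$i(X)\leq 2d|X|-\binom{2d+1}{2}+\binom{d-1}{2}-2 .$$
\end{theorem}

\begin{proof}
Take the pairing of Lemma \ref{lem:paired}. By Lemma \ref{lem:sub} a subset $\cA$ of its triples is a pairing of the subframework induced by $X$. Let $F_0$ be its core. If $p(X)$ lies in a hyperplane, then the bound in (a) follows from Theorem \ref{thm:lift}(b) and (\ref{maxwell}). So assume that $p|_X$ is spanning, and put $N=N_d(|X|)$.

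Let the rows of the induced edges have rank $N-j$. Choose $j$ further pairs in $X$ that raise the rank to $N$, and let $F$ consist of these pairs and $F_0$. By Lemma \ref{lem:rows}, $(p|_X,F,\cA)$ is a scheme of rank $s=|F_0|+j$. A triple with $\lambda_i=-1$ consists of a cable and a strut, so the singular points of this scheme are singular points of $(T,p)$. By (\ref{count}) and (\ref{square}),
$$i(X)=2(N-j)-|F_0|\leq 2N-s=N_{2d}(|X|)+d^2-s .$$
Both parts now follow from Lemma \ref{lem:rank}, since $d^2-\binom{d+2}{2}=\binom{d-1}{2}-2$, which is negative for $d\leq 3$ and positive for $d\geq 4$.
\end{proof}

\begin{theorem}\label{thm:example}
Let $d\geq 1$ and $n\geq d+2$. There is a minimally infinitesimally rigid cable-strut framework in $\R^d$ on $n$ vertices, without singular points, which has $\binom n2$ members if $n\leq 2d$, and $2dn-\binom{2d+1}{2}$ members if $n\geq 2d$.
\end{theorem}

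\begin{proof}
Let $m=\min\{d,n-d\}$, and write $\R^d$ as a direct sum of $m$ non-zero subspaces. In the $i$-th subspace take a full-dimensional simplex with centroid $0$, and let $V_i$ be its vertex set. This uses $d+m$ vertices. The set $V_0$ of the other vertices, which is non-empty only if $n>2d$, is placed at the origin. Join any two vertices of $V_i$ by a strut for $1\leq i\leq m$. Join every vertex of $V_i$ to every vertex of $V_j$ by a cable for $0\leq i<j\leq m$.

The graph on $V-V_0$ is complete and its points affinely span $\R^d$. Each vertex of $V_0$ contributes $2d$ members and raises the rank by $d$. Hence the number of members is as stated, the rank is $N_d(n)$, and $|E|-N_d(n)=\binom m2+m|V_0|$.

Let $\chi_A$ be the uniform probability vector on a set $A\subseteq V$. Consider the affine dependences $x=\chi_{V_i}-\chi_{V_j}$ for $1\leq i<j\leq m$, and $x=\chi_{V_i}-\chi_{\{v\}}$ for $1\leq i\leq m$ and $v\in V_0$. The corresponding $\omega_x$ are $\binom m2+m|V_0|$ stresses whose supports cover $E$. Each support contains at least two cables, and each cable lies in only one support. So Lemma \ref{lem:cert} applies. No strut ends at the origin, so there are no singular points.
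\end{proof}

In the plane this framework is a square of cables with two diagonal struts, together with $n-4$ vertices at the centre, each tied to the four corners by cables.

\begin{corollary}
The maximum number of members of a minimally infinitesimally rigid tensegrity framework on $n$ vertices is $4n-10$ in $\R^2$ for $n\geq 4$, and $6n-21$ in $\R^3$ for $n\geq 6$. Both maxima are attained by cable-strut frameworks.
\end{corollary}

\section{Frameworks in which no cable overlaps a strut}
\label{sec:7}

Two members {\it overlap} if their segments have more than one point in common. In this section we show that forbidding overlaps between cables and struts lowers the bound by exactly $d$, once $|V|$ is large enough. We need a variant of Theorem \ref{thm:lift} that allows $d$ additional edges.

\begin{lemma}\label{lem:extra}
Let $(G_0,p)$ be a paired framework in $\R^d$ with core $F$, where $p$ is injective. Let $M=\{a_ib_i:1\leq i\leq d\}$ be a set of pairs with $\spn M\subseteq\spn F$. Suppose that the vectors $p(b_i)$ are linearly independent and $p(a_i)=-\lambda_ip(b_i)$ with $\lambda_i>0$. Then $G=G_0\cup M$ is $\cR_{2d}$-independent.
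\end{lemma}

\begin{proof}
Let $G_1=(V,F\cup M)$. Call $(g,g')\in P\times P$ {\it good} if no non-zero $G_1$-matrix annihilates both $gP$ and $g'P$. We first construct a good pair.

Let $\gamma$ be the linear functional with $\gamma(p(b_i))=(1-\lambda_i)/(2\lambda_i)$, and put $g'_v=1+\gamma(p(v))$. Then $g'_{a_i}=\lambda_ig'_{b_i}\neq 0$. Hence the vector $y_{uv}=g'_vp(u)+g'_up(v)$ is zero for $uv\in M$. Let $\alpha$ be a linear functional that vanishes on none of the non-zero vectors among the $p(v)$ and the $y_{uv}$, and put $g_v=\alpha(p(v))$. Note that $g$ and $g'$ have no common zero.

Suppose that a $G_1$-matrix $\Omega$ annihilates $gP$ and $g'P$. Then the $G_1$-matrices
$$\Omega^1=g\Omega g'+g'\Omega g,\qquad \Omega^2=g'\Omega g',\qquad \Omega^3=g\Omega g$$
annihilate $P$. The rows of $F$ are independent, so each of these matrices is zero as soon as it vanishes on $M$. We have $\Omega^1_{uv}=\alpha(y_{uv})\Omega_{uv}$. Therefore $\Omega^1=0$, and $\Omega_{uv}\neq 0$ implies $y_{uv}=0$.

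Consequently $\Omega^2_{uv}\neq 0$ implies that $g'_ug'_v\neq 0$ and $p(u)/g'_u=-p(v)/g'_v$. Since $p$ and the map $x\mapsto x/(1+\gamma(x))$ are injective, the edges with this property form a matching. A matching supports no non-zero dependence, so $\Omega^2=0$. In particular $\Omega$ vanishes on $M$, and hence $\Omega^3=0$. Thus $(g+cg')\Omega(g+cg')=0$ for all real $c$. Choosing $c$ so that $g+cg'$ is nowhere zero, we get $\Omega=0$. So $(g,g')$ is good.

Goodness is the injectivity of a linear map that depends continuously on $(g,g')$, so it is an open condition. As $p$ is injective, a small perturbation gives a good pair for which $g'$ is nowhere zero and $t=g/g'$ is injective. Now $P\cap tP$ contains $g\neq 0$, so $\dim(P+tP)\leq 2d+1$.

If $G$ is not $\cR_{2d}$-independent, then by Lemma \ref{lem:matrix} some non-zero $G$-matrix $\Omega$ annihilates $P+tP$. By Lemma \ref{lem:rows}, (P1) holds in $(G,p)$. Hence Lemma \ref{lem:mult} shows that $\Omega$ vanishes on both edges of each triple, that is, $\Omega$ is a $G_1$-matrix. But then $(g')^{-1}\Omega(g')^{-1}$ is a non-zero $G_1$-matrix that annihilates $gP$ and $g'P$, a contradiction.
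\end{proof}

\begin{theorem}\label{thm:overlap}
Let $(T,p)$ be a minimally infinitesimally rigid cable-strut framework in $\R^d$, where $d\geq 2$ and $|V|\geq 2d(d+1)-1$. If no cable overlaps a strut, then
$$|C\cup S|\leq 2d(|V|-d-1).$$
\end{theorem}

\begin{proof}
Let $\cA$ be the pairing of Lemma \ref{lem:paired}, let $F$ be its core, and put $s=|F|$. Suppose that the bound fails. Then $s\leq d(d+1)-1$ by (\ref{count}). Hence $2s<|V|$, and some vertex $z$ is incident with no edge of $F$. We may assume that $p(z)=0$.

Every vector of $\spn F$ vanishes at $z$. So if one edge of a triple $(e,f,\lambda)\in\cA$ is incident with $z$, then by Lemma \ref{lem:rows}(b) we have $e=za$, $f=zb$ and $p(a)=-\lambda p(b)$ for some $a,b$. Here $\lambda>0$, since otherwise $e$ and $f$ would be an overlapping cable and strut. The directions of the members at $z$ span $\R^d$. Thus there are $d$ triples $(za_i,zb_i,\lambda_i)$ for which the $p(b_i)$ are linearly independent. Put $m_i=a_ib_i$. Comparing entries gives
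$$R_{za_i}+\lambda_iR_{zb_i}=\frac{\lambda_i}{1+\lambda_i}R_{m_i},$$
so $R_{m_i}\in\spn F$. If $m_i$ were a member, it would overlap $za_i$ and $zb_i$, and hence be of the same type. By the last equation its constraint would follow from theirs, contrary to minimality. So $m_i\notin E$.

The scheme $(p,F,\cA)$ has no singular points. By applying Lemma \ref{lem:merge} repeatedly we reach a scheme $(\bar p,\bar F,\bar\cA)$ of rank $\bar s$ with $\bar p$ injective. It has $\bar n\geq 2d+1$ vertices. Let $\Phi$ be the composition of the maps used, and let $j$ be the number of indices $i$ with $\bar m_i\in\bar F$. For each such $i$ there is an edge $m_i'\in F$ on the same segment as $m_i$, and $R_{m_i}-R_{m'_i}$ is a non-zero vector of $\spn F$ in the kernel of $\Phi$. These vectors have disjoint supports, so $\bar s\leq s-j$.

Apply Lemma \ref{lem:scheme} to the new scheme to obtain a paired framework $(G_0,\bar p)$. Its edges outside the core have rows outside $\spn{\bar F}$, so at least $d-j$ of the $\bar m_i$ are not edges of $G_0$. Hence the number of edges of $G_0\cup\{\bar m_1,\dots,\bar m_d\}$ is at least
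$$2N_d(\bar n)-\bar s+d-j\geq 2N_d(\bar n)-s+d>N_{2d}(\bar n).$$
This contradicts Lemma \ref{lem:extra} and (\ref{maxwell}).
\end{proof}

The bound is attained for all $n=|V|\geq 2d+1$ by the following framework, whose planar case is the example in \cite[Section 9]{CJT}. Take the cross-polytope with vertices $\pm\mathbf e_1,\dots,\pm\mathbf e_d$ and make its edges cables. Place $n-2d$ vertices at the origin and join each of them to the $2d$ corners by struts. There are $2d(n-d-1)$ members, and no cable overlaps a strut.

The row of each diagonal is spanned by the rows of two struts, so the rank is $N_d(n)$, as in Theorem \ref{thm:example}. The values $-1$ on the cables and $2(d-1)/(n-2d)$ on the struts form a proper stress. If a strut from a central vertex to $\mathbf e_1$ is deleted, then giving this vertex the velocity $\mathbf e_1$ is a non-trivial infinitesimal motion. If the cable between $\mathbf e_1$ and $\mathbf e_2$ is deleted, we can give the corner $\mathbf e_1$ the velocity $-\mathbf e_2$. By symmetry the framework is minimally infinitesimally rigid.

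\section{Concluding remarks}
\label{sec:8}

We have found the maximum size of a minimally infinitesimally rigid tensegrity framework in the generic case for all $d$, in the unrestricted case for $d\leq 3$, and for all $d$ when the singular points lie in a hyperplane. Two questions remain.

\medskip
\noindent
(i) Does the bound (\ref{new}) hold for $d\geq 4$ when the singular points affinely span $\R^d$? We expect that it does. For $d=4$ Theorem \ref{thm:main}(b) misses it by one. It would suffice to show that the graph of every paired framework in $\R^d$ is $\cR_{2d}$-independent.

\medskip
\noindent
(ii) Does (\ref{gen}) hold whenever every $d+1$ of the points are affinely independent? Injectivity of $p$ is far from sufficient. For $d,m\geq 2$ consider the grid $\{1,\dots,m\}^d$, and let $U$ be the set of the $2dm^{d-1}$ points obtained from a grid point by changing one coordinate to $0$ or $m+1$. Since $U$ still spans $\R^d$ after the removal of any point, it has a nowhere zero affine dependence $x$. The complete graph on $U$, labelled by the signs of $\omega_x$, is therefore infinitesimally rigid. Tie each grid point by cables to the $2d$ points of $U$ on its axis-parallel lines. The result is infinitesimally rigid, and none of these cables can be deleted. So it contains a minimally infinitesimally rigid framework on $n=m^d+2dm^{d-1}$ distinct points with at least $2dm^d=2dn-O(n^{1-1/d})$ members.

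\end{document}
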